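\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ft}{\operatorname{ft}}

\begin{document}

\title[A threshold for dependence of tautological classes]
{On the threshold for dependence of generators of the tautological rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tautological ring of $\cM_{g,n}$ retains only a vanishing
fraction of the monomials in $\kappa$ and $\psi$ classes in degrees above
$\frac23g-c\sqrt g\log g$, for every $c<\frac7{6\pi}$. The constant is optimal
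for the ring presented by the Faber--Zagier relations. We also show that every
tautological class on $\cM_{g,1}$ of degree greater than
$\frac23g-\frac16\sqrt g+\frac1{12}$ is divisible by $\psi$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tautological rings}
Let $g\ge2$, and let $R^*(\Mbar_{g,n})$ be the tautological subring of the
rational Chow ring of the moduli stack of stable curves. The push-forwards of
tautological classes under the gluing morphisms span an ideal
$R^*(\partial\Mbar_{g,n})$. Following Arcara and Lee \cite{AL}, we work with
\[
 \sR^*_{g,n}:=R^*(\Mbar_{g,n})/R^*(\partial\Mbar_{g,n}).
\]
This ring is generated by $\kappa_1,\kappa_2,\ldots$ and
$\psi_1,\ldots,\psi_n$. It surjects onto the tautological ring of $\cM_{g,n}$,
in Chow and in cohomology, so our upper bounds apply to those rings too.
For $n=1$ we write $\psi=\psi_1$.

Let $N_n(d)$ be the number of monomials of degree $d$ in the generators. Then
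$N_0(d)$ is the number $p(d)$ of partitions of $d$. For a partition $\lambda$,
we denote by $|\lambda|$ its size, by $\ell(\lambda)$ its length, and by
$e(\lambda)$ and $o(\lambda)$ its numbers of even and odd parts.

\subsection{Main results}
Put
\[
 d_g(c):=\tfrac23\,g-c\sqrt g\,\log g .
\]

\begin{theorem}\label{t:1}
\textup{(a)} Let $c<\frac7{6\pi}$ and $n\ge0$. As $g\to\infty$,
\[
 \dim\sR^d_{g,n}=o(N_n(d))\qquad\text{uniformly for }d\ge d_g(c).
\]

\textup{(b)} Let $c>\frac7{6\pi}$. As $g\to\infty$, the degree $d$ part of the
quotient of $\QQ[\kappa_1,\kappa_2,\ldots]$ by the Faber--Zagier relations of
genus $g$ has dimension $(1-o(1))\,p(d)$, uniformly for $0\le d\le d_g(c)$.
\end{theorem}

The second result holds in every genus. Its first part is the source of the
constant $\frac7{6\pi}$.

\begin{theorem}\label{t:2}
\textup{(a)} For all $g$ and $d$,
\[
 \dim\bigl(\sR^d_{g,1}/\psi\,\sR^{d-1}_{g,1}\bigr)\le
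 \#\{\lambda:\ |\lambda|=d,\ \ 3\ell(\lambda)+e(\lambda)\le 2g-3d\}.
\]

\textup{(b)} If $d>\frac23g-\frac16\sqrt g+\frac1{12}$, then
$\sR^d_{g,1}=\psi\,\sR^{d-1}_{g,1}$.
\end{theorem}

Let $\Gamma_g^1$ be the mapping class group of a surface with one boundary
component. The class $\psi$ vanishes on $\Gamma_g^1$. So in the range of (b),
every polynomial of degree $d$ in the $\kappa$ classes is zero in
$H^{2d}(\Gamma^1_g;\QQ)$.

\subsection{Motivation: the Faber--Zagier conjecture}
The ring $R^*(\cM_g)$ is understood at its two ends, where it behaves as Faber
\cite{Fa} predicted. The classes $\kappa_1,\ldots,\kappa_{[g/3]}$ generate it
(Morita \cite{Mo}, Ionel \cite{Io}). There are no relations in degrees at most
$g/3$; this is due to Arcara and Lee \cite{AL} for $\sR^*_{g,n}$ and to Boldsen
\cite{Bo} for $R^*(\cM_g)$. The ring has dimension one in degree $g-2$ and
vanishes above it (Looijenga \cite{Lo}, Faber \cite{Fa}).

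For the degrees in between, Faber conjectured Poincar\'e duality. The Hilbert
function would then be symmetric about $(g-2)/2$. Pixton \cite{Pi2} has
recently disproved duality for $g=25$. The remaining candidate for a
description is the conjecture that the Faber--Zagier relations are complete
\cite[Conjecture~2]{PP}. It holds for $g\le23$ and $g=25$, see \cite{Pi2}. Its
analogue for the cohomology of $\Mbar_{g,n}$ is false \cite{CKPPPS}, but the
new relation is supported on the boundary.

The Faber--Zagier relations are explicit, but they are not linearly
independent, and their formula does not show how large a ring they leave. I know
of no published asymptotics for their rank in degrees between $g/2$ and
$(1-\epsilon)g$. Theorem~\ref{t:1} says that the rank passes from a negligible
fraction of $p(d)$ to almost all of $p(d)$ at
\[
 d=\tfrac23\,g-\bigl(\tfrac7{6\pi}+o(1)\bigr)\sqrt g\,\log g .
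\]

The Faber--Zagier conjecture itself is not proved here, and no new class is
shown to be nonzero. Theorems \ref{t:1}(a) and \ref{t:2} are unconditional
statements about tautological rings. Theorem~\ref{t:1}(b) concerns the ring
given by generators and relations. It shows that (a) is optimal for
$R^*(\cM_g)$ if the conjecture holds.

\subsection{The relations}
Write $(a)_k=a(a+1)\cdots(a+k-1)$ and
\[
 A=\sum_{k\ge0}\frac{(\frac16)_k(\frac56)_k}{k!}\,z^k,\qquad
 B=\sum_{k\ge0}\frac{6k+1}{6k-1}\,\frac{(\frac16)_k(\frac56)_k}{k!}\,z^k .
\]
These are the Faber--Zagier series evaluated at $z/432$. The rescaling
multiplies each relation by a nonzero constant. Put $C_{3i}=z^iA$,
$C_{3i+1}=z^iB$, and
\[
 \Psi=A+\sum_{j\ge1,\ j\not\equiv2\ (3)}x_jC_j .
\]
The variable $x_j$ has \emph{weight} $j$. The monomials $x^\sigma$ are indexed
by partitions $\sigma$ with no part congruent to $2$ modulo $3$. Finally, put
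$\{\sum f_kz^k\}=\sum f_k\kappa_kz^k$, where $\kappa_0=2g-2+n$.

Our geometric input is the following case of Pixton's relations \cite{Pi1},
read modulo boundary terms. They were proved in cohomology by Pandharipande,
Pixton and Zvonkine \cite{PPZ} and in Chow by Janda \cite{Ja}. Part (i) gives
the Faber--Zagier relations, first proved in \cite{PP}.

\begin{theorem}[\cite{PP,PPZ,Ja}]\label{t:rel}
\textup{(i)} If $3d-g-|\sigma|$ is positive and odd, then
\[
 \bigl[\exp(-\{\log\Psi\})\bigr]_{z^dx^\sigma}=0\quad\text{in }\sR^d_{g,0}.
\]

\textup{(ii)} If $\epsilon\in\{0,1\}$ and $3d-g-|\sigma|-\epsilon$ is positive
and odd, then
\[
 \bigl[\exp(-\{\log\Psi\})\,C_\epsilon(\psi z)\bigr]_{z^dx^\sigma}=0
 \quad\text{in }\sR^d_{g,1}.
\]
\end{theorem}

Let $S=\QQ[\kappa_1,\kappa_2,\ldots]$. The linear span of the polynomials in
(i) is an ideal of $S$, see \cite{PP}.

\begin{definition}
$Q^d_g$ is the quotient of $S^d$ by the span of the polynomials
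\[
 \bigl[\exp(-\{\log(\Psi/\Psi|_{z=0})\})\bigr]_{z^dx^\sigma},
 \qquad|\sigma|<3d-g .
\]
\end{definition}

Every $\sigma$ with $|\sigma|<3d-g$ satisfies the hypothesis of (ii) for one
value of $\epsilon$, and $C_\epsilon(0)=\pm1$. Dividing $\Psi$ by
$\Psi|_{z=0}=1-x_1$ multiplies the generating series by a unit of
$\QQ[[x_1]]$. This does not change the span of its coefficients of weight less
than $3d-g$. Hence there is a surjection
\begin{equation}\label{e:surj}
 Q^d_g\longrightarrow\sR^d_{g,1}/\psi\,\sR^{d-1}_{g,1}.
\end{equation}
We will prove Theorem~\ref{t:2} for $Q^d_g$.

\begin{remarks*}
(i) The method is to regard a functional on $Q^d_g$ as a homogeneous function
of a power series that vanishes to high order at $A$. The vanishing conditions
become monomial in the basis of remainders of the classical continued fraction
of Gauss \cite{Wa}. In the same basis, homogeneity becomes a recurrence.

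(ii) By Erd\H os and Lehner \cite{EL}, a typical partition of $d\approx2g/3$
has about $\frac1\pi\sqrt g\log g$ parts. One expects half of them to be even,
so that $3\ell+e\approx\frac7{2\pi}\sqrt g\log g$. Equating this with $2g-3d$
explains the constant.

(iii) In \S\ref{s:count} we will see that $Q^d_g\ne0$ for $d\le d_g(c)$ when
$c>\frac7{6\pi}$ and $g$ is large. So the term $\sqrt g$ in
Theorem~\ref{t:2}(b) is optimal for $Q^d_g$ up to a factor $O(\log g)$.
\end{remarks*}

\section{The Proof}

Fix $g$ and $d\ge1$, and put
\[
 m=3d-g,\qquad D=2g-3d,\qquad\theta=z\frac{d}{dz}.
\]
Define positive numbers $a_i$ by $a_0=\frac16$, $a_1=\frac56$ and
$a_{i+2}=a_i+1$. Let
\[
 F_i=\sum_{k\ge0}\frac{(a_i)_k(a_{i+1})_k}{k!}\,z^k,\qquad
 r_i=z^iF_i=z^i+a_ia_{i+1}z^{i+1}+\cdots .
\]
Comparing coefficients gives
\begin{equation}\label{e:contig}
 \theta F_i=a_ia_{i+1}\,zF_{i+2},\qquad F_{i+1}-F_i=a_{i+1}\,zF_{i+2},
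\end{equation}
as well as $r_0=A$ and $r_1=3(A+B)$. It follows that
\begin{equation}\label{e:rec}
\begin{aligned}
 zr_i&=r_{i+1}-a_{i+1}\,r_{i+2},\\
 \theta(zr_i)&=(i+1)\,r_{i+1}-a_{i+1}(i+1-a_i)\,r_{i+2}.
\end{aligned}
\end{equation}
Let $w_i=\lfloor3i/2\rfloor$. The sequence $w_0,w_1,\ldots$ lists the
nonnegative integers that are not congruent to $2$ modulo $3$, and
$zC_{w_i}=C_{w_{i+2}}$. By \eqref{e:rec} and induction, $r_i$ lies in the span
of $C_{w_0},\ldots,C_{w_i}$. Since the $r_i$ are independent,
\begin{equation}\label{e:flag}
 \langle r_0,\ldots,r_i\rangle=\langle C_{w_0},\ldots,C_{w_i}\rangle .
\end{equation}

Let $t=1+t_1z+t_2z^2+\cdots$. Applying a linear functional on $S^d$ to
$[\exp(-\{\log t\})]_{z^d}$ gives a polynomial $\Phi(t)$. It is a combination
of the monomials $t_\mu=\prod t_{\mu_i}$ with $|\mu|=d$, and it determines the
functional. We identify the two. Put
\[
 G(u_1,u_2,\ldots)=\Phi\Bigl(A+\sum_{i\ge1}u_ir_i\Bigr).
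\]
Thus $G$ is obtained from $\Phi$ by substituting for $t_k$ the sum of $u_k$ and
a linear combination of $u_{k-1},\ldots,u_1,1$.

\begin{proposition}\label{p:support}
Suppose that $\Phi$ factors through $Q^d_g$. Then every monomial $u_\mu$ of $G$
satisfies $|\mu|\le d$ and $\sum w_{\mu_i}\ge m$. The second inequality is
equivalent to
\begin{equation}\label{e:support}
 3(d-|\mu|)+o(\mu)\le D .
\end{equation}
\end{proposition}

\begin{proof}
The form of the substitution gives $|\mu|\le d$. By \eqref{e:flag}, we have
$C_{w_i}=\sum_{k\le i}\gamma_{ik}r_k$ with $\gamma_{ii}\ne0$. Therefore
\[
 \Psi/\Psi|_{z=0}=A+\sum_{k\ge1}u_k(x)\,r_k,\qquad
 u_k(x)=\gamma_{kk}\,x_{w_k}+(\text{terms of larger weight}).
\]
So the least weight of a term of $G(u(x))$ is the least value of
$\sum w_{\mu_i}$ over the monomials of $G$. By the definition of $Q^d_g$, it is
at least $m$. Finally, $2\sum w_{\mu_i}=3|\mu|-o(\mu)$, which gives
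\eqref{e:support}.
\end{proof}

\subsection{Case $n=1$: the dimension bound}\label{s:bound}
Let $\Phi$ be a nonzero functional on $Q^d_g$. Expand $\Phi(A+y)$, for
$y\in z\QQ[[z]]$, according to the ordinary degree in $y$. Let $P$ be the first
nonzero term and $l$ its degree. We also regard $P$ as a symmetric $l$-linear
form.

Since $\Phi$ is weighted homogeneous, its derivative at $t$ in the direction
$\theta t$ is $d\cdot\Phi(t)$. At $t=A+y$ this reads
\[
 (\partial_{\theta A}\Phi)(A+y)=d\cdot\Phi(A+y)-(\partial_{\theta y}\Phi)(A+y).
\]
The right side has no term of degree less than $l$. Hence $P$ vanishes
whenever one of its arguments is $\theta A$.

Now use the topological basis $s_i=z^iF_{i+1}$, $i\ge1$, of $z\QQ[[z]]$. By
\eqref{e:contig},
\[
 \theta A=a_0a_1s_1,\qquad a_{i+1}s_{i+1}=s_i-r_i .
\]
So $s_i\in\langle\theta A,r_1,\ldots,r_{i-1}\rangle$. Together with
Proposition~\ref{p:support}, this shows that
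$P(s_{\lambda_1},\ldots,s_{\lambda_l})=0$ unless
\begin{equation}\label{e:lead}
 \lambda_i\ge2\ \text{ for all }i,\qquad|\lambda|\le d,\qquad
 \sum w_{\lambda_i-1}\ge m .
\end{equation}
The middle condition holds because $s_i$ is divisible by $z^i$.

Filter the dual of $Q^d_g$ by the order of vanishing at $A$. The map
$\Phi\mapsto P$ is injective on each graded piece. Hence $\dim Q^d_g$ is at
most the number of partitions satisfying \eqref{e:lead}.

Complete such a partition to a partition $\lambda$ of $d$ by adding parts equal
to $1$. This operation is injective, and it preserves $\sum w_{\lambda_i-1}$
because $w_0=0$. For the completed partition,
\[
 2\sum w_{\lambda_i-1}=3d-3\ell(\lambda)-e(\lambda).
\]
We conclude that
\begin{equation}\label{e:bound}
 \dim Q^d_g\le\#\{\lambda:\ |\lambda|=d,\ 3\ell(\lambda)+e(\lambda)\le D\}.
\end{equation}
By \eqref{e:surj}, this proves Theorem~\ref{t:2}(a), the case $d=0$ being
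trivial.

\subsection{Case $n=1$: divisibility by $\psi$}
Again let $\Phi$ be a nonzero functional on $Q^d_g$. Let $L\ge1$ be its
ordinary degree as a polynomial in the $t_k$. This is also the ordinary degree
of $G$. We first bound $L$ in terms of $D$, and then $d$ in terms of $L$ and
$D$.

\begin{proposition}\label{p:length}
$L\le2D$.
\end{proposition}

\begin{proof}
The sum of the terms of $G$ of size $d$ is $\Phi(u_1,u_2,\ldots)$. Let $o$ be
the largest number of odd parts in one of its monomials of length $L$. Let $H$
be the sum of its terms of length $L$ with $o$ odd parts. By \eqref{e:support}
we have $o\le D$, so we may assume that $j:=L-2o$ is positive.

The terms of length $L$ of $G$ arise from those of $\Phi$ by replacing each
$t_k$ with $u_k+a_{k-1}a_ku_{k-1}+\cdots$, where all indices are positive.
Lowering an index by $b\ge1$ raises the number of odd parts by at most $b$.
Equality holds only if $b=1$ and the index was even. Hence the sum of the terms
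of $G$ with length $L$, size $d-j$ and $o+j$ odd parts is
\[
 \frac1{j!}X^jH,\qquad\text{where }\
 X=\sum_{k\ge2\text{ even}}a_{k-1}a_k\,u_{k-1}\frac{\partial}{\partial u_k}.
\]

The derivation $X$ is the raising operator of an action of $\mathfrak{sl}_2$ in
which each plane $\langle u_{2i-1},u_{2i}\rangle$ is the standard
representation. The polynomial $H$ has $\mathfrak{sl}_2$-weight $o-(L-o)=-j$,
so $X^jH\ne0$. Now \eqref{e:support} gives $3j+o+j\le D$, and therefore
$L=2o+j\le2D$.
\end{proof}

\begin{proposition}\label{p:descent}
$d\le\frac12L(L+1)+\frac13LD$.
\end{proposition}

\begin{proof}
The expression $t_0^L\,\Phi(t/t_0)$ is a form of degree $L$ in
$t=\sum_{k\ge0}t_kz^k$. Its polarization is a symmetric linear functional
$\varphi$ on $\QQ[[z_1,\ldots,z_L]]$ that depends only on the homogeneous part
of degree $d$. With $\theta_i=z_i\,\partial/\partial z_i$, we thus have
\begin{equation}\label{e:euler}
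 \varphi\bigl((\theta_1+\cdots+\theta_L-d)f\bigr)=0\qquad\text{for all }f.
\end{equation}
For $\nu\in\mathbb Z_{\ge0}^L$ put $r_\nu=\prod r_{\nu_i}(z_i)$, and let
$\Sigma=\{\nu:\varphi(r_\nu)\ne0\}$. The number $\varphi(r_\nu)$ is a nonzero
multiple of the coefficient of $\prod u_{\nu_i}$ in $G$, where $u_0=1$. So
$\Sigma$ is nonempty and symmetric, and Proposition~\ref{p:support} gives
\begin{equation}\label{e:strip}
 d-D/3\le|\nu|\le d\qquad(\nu\in\Sigma).
\end{equation}
Among the weakly increasing elements of $\Sigma$, let $\mu$ be the
lexicographically largest. Put $\mu_0=0$.

\begin{claim*}
Let $0\le j<L$ and $\nu\in\Sigma$. Suppose that $\nu_i=\mu_i$ for $i\le j$ and
$\nu_i\ge\mu_j+2$ for $i>j$. Then subtracting $1$ from a suitable nonempty set
of the entries $\nu_{j+1},\ldots,\nu_L$ gives another element of $\Sigma$.
\end{claim*}

To prove the claim, apply \eqref{e:euler} to
\[
 f=\prod_{i\le j}r_{\mu_i}(z_i)\ \prod_{i>j}z_i\,r_{\nu_i-2}(z_i).
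\]
Expand the result in the $r_{\nu'}$. For $i>j$ use \eqref{e:rec}. For $i\le j$
use that $\theta r_k-kr_k$ is a series in the $r_b$ with $b>k$. Every $\nu'$
that occurs satisfies
\[
 \nu'_i\ge\mu_i\quad(i\le j),\qquad\nu'_i\in\{\nu_i-1,\nu_i\}\quad(i>j).
\]

Suppose that $\nu'_i>\mu_i$ for some $i\le j$. All of
$\nu'_{j+1},\ldots,\nu'_L$ exceed $\mu_j$. So the first $j$ entries of the
increasing rearrangement of $\nu'$ are at least $\mu_1,\ldots,\mu_j$
respectively, with at least one strict inequality. By the choice of $\mu$, such
a $\nu'$ is not in $\Sigma$.

The coefficient of $r_\nu$ itself is
\[
 \prod_{i>j}(-a_{\nu_i-1})\cdot
 \Bigl(|\nu|-d-\sum_{i>j}(1+a_{\nu_i-2})\Bigr).
\]
It is nonzero, since $|\nu|\le d$, $j<L$, and the $a_k$ are positive. So some
other term in \eqref{e:euler} is nonzero as well. This proves the claim.

Start from $\nu=\mu$ and run through $j=L-1,\ldots,0$. At stage $j$, apply the
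claim $\max(\mu_{j+1}-\mu_j-1,0)$ times. This is allowed for the following
reason. At the start of stage $j$ we have $\nu_i=\mu_i$ for $i\le j$ and
$\nu_i\ge\mu_{j+1}$ for $i>j$. Each application lowers an entry by at most $1$,
so the hypothesis of the claim holds each time. At the end of the stage
$\nu_i\ge\mu_j$ for $i\ge j$, as the next stage requires.

Let $s$ be the total number of applications. Then $\mu_i\le i+s$ for all $i$.
Each application lowers $|\nu|$, so \eqref{e:strip} gives $|\mu|-s\ge d-D/3$,
and in particular $s\le D/3$. Hence
\[
 d\le|\mu|-s+\frac D3\le\frac{L(L+1)}2+(L-1)s+\frac D3
 \le\frac{L(L+1)}2+\frac{LD}3 .\qedhere
\]
\end{proof}

The two propositions give $D>0$ and $3d\le8D^2+3D$. Since $3d=2g-D$, we get
\[
 g\le4D^2+2D\le(2D+\tfrac12)^2 .
\]
So $Q^d_g\ne0$ implies $D\ge\frac12\sqrt g-\frac14$, that is,
$d\le\frac23g-\frac16\sqrt g+\frac1{12}$. This proves Theorem~\ref{t:2}(b).

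\subsection{Case $n\ge1$: the threshold}\label{s:pointed}
We turn to Theorem~\ref{t:1}(a). We may assume that $c>0$. We may also assume
that $d\le4g$, since $\sR^d_{g,n}=0$ for $d>3g-3+n$. Choose
$c<c'<\frac7{6\pi}$ and put
\[
 d_0=\lceil d_g(c')\rceil,\qquad q_j=\dim Q^j_g,\qquad y=(d-d_0)/\sqrt g .
\]
Then $y\ge(c'-c)\log g-1$. The Hardy--Ramanujan formula
$p(j)\sim e^{\pi\sqrt{2j/3}}/(4\sqrt3\,j)$ gives
\begin{equation}\label{e:HR}
 \frac{p(d_0)}{p(d)}=O(e^{-y/2}),\qquad
 \sum_{i\ge0}i^k\,p(d_0-i)=O\bigl(g^{(k+1)/2}p(d_0)\bigr)
\end{equation}
for each fixed $k\ge0$. It also gives $p(d_0)\ge g^{-2}e^{2\pi\sqrt g/3}$ for
large $g$.

\begin{proposition}\label{p:tail}
For large $g$ we have $\sum_{j\ge d_0}q_j\le p(d_0)$.
\end{proposition}

\begin{proof}
By \eqref{e:bound}, only $j\le2g/3$ contributes. Let $\beta=\pi/(2\sqrt g)$ and
$\xi=e^{-\beta}$, and let $s$ be a positive even integer. Summing
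$\xi^{|\lambda|+s(3\ell(\lambda)+e(\lambda))}$ over all partitions, we obtain
from \eqref{e:bound}
\[
 q_j\,\xi^{\,j+s(2g-3j)}\le
 \prod_{k\text{ odd}}\frac1{1-\xi^{k+3s}}\prod_{k\text{ even}}\frac1{1-\xi^{k+4s}},
\]
where $k\ge1$. The right side is the product
$\prod_{k\ge1}(1-\xi^k)^{-1}\le e^{\pi^2/(6\beta)}$ with the factors for odd
$k<3s$ and for even $k\le4s$ removed. There are $7s/2$ removed factors, and
$1-\xi^k\le k\beta$. Hence, with a constant $K_s$ depending only on $s$,
\[
 q_j\le K_s\,e^{\beta j+\pi^2/(6\beta)}
 \bigl(\beta^{7/2}e^{\beta(2g-3j)}\bigr)^s .
\]
For $d_0\le j\le2g/3$ we have
\[
 \beta j+\frac{\pi^2}{6\beta}\le\frac{2\pi\sqrt g}3,\qquad
 \beta^{7/2}e^{\beta(2g-3j)}=O\bigl(g^{3\pi c'/2-7/4}\bigr).
\]
The last exponent is negative because $c'<\frac7{6\pi}$. A large fixed $s$
therefore gives $q_j=O(g^{-4}e^{2\pi\sqrt g/3})$, and the proposition follows.
\end{proof}

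Let $n\ge1$. Modulo the boundary, the pull-back from $\Mbar_{g,1}$ to
$\Mbar_{g,n}$ sends $\psi$ to $\psi_1$, and $\kappa_i$ to
$\kappa_i-\sum_{k\ge2}\psi_k^i$. By \eqref{e:surj}, the quotient
$\sR^*_{g,n}/(\psi_1,\ldots,\psi_n)$ therefore has dimension at most $q_j$ in
degree $j$. Using $q_j\le p(j)$, Proposition~\ref{p:tail} and \eqref{e:HR}, we
find
\[
\begin{aligned}
 \dim\sR^d_{g,n}&\le\sum_{j\le d}(d-j+1)^{n-1}q_j
 \le\sum_{j\le d_0}(d-j+1)^{n-1}p(j)\\
 &=O\bigl((1+y)^{n-1}e^{-y/2}g^{n/2}p(d)\bigr).
\end{aligned}
\]
Counting the monomials of degree at most $\sqrt g$ in the $\psi$ classes shows
that $N_n(d)$ is at least a positive constant times $g^{n/2}p(d)$. Since
$y\to\infty$ uniformly, Theorem~\ref{t:1}(a) holds for $n\ge1$.

We record one more consequence. Put $T=\sum_jq_j$ and $\eta=(c'-c)/2$, so that
$0<\eta<1$. Then
\begin{equation}\label{e:T}
 \dim\sR^b_{g,1}\le T\ \text{ for every }b,\qquad
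 T=O\bigl(g^{1/2-\eta}p(d)\bigr).
\end{equation}

\subsection{Case $n=0$}
Keep the notation of \S\ref{s:pointed}. The bound \eqref{e:T} is too large by a
factor $\sqrt g$. We remove this factor by pushing forward to many degrees at
once. Put
\[
 h=\lfloor g^{(1-\eta)/2}\rfloor,\qquad b=d-h .
\]
Let $W\subset S^{\oplus h}$ be the submodule generated by the vectors
\[
 v_i=(\kappa_{i+1},\ldots,\kappa_{i+h}),\qquad i\ge0 .
\]
Let $V=\bigoplus_{k=1}^hS^{b+k}$. The space $V\cap W$ is spanned by the vectors
$\alpha v_i$ with $\alpha\in S^{b-i}$.

The forgetful morphism $\ft:\Mbar_{g,1}\to\Mbar_g$ pushes tautological boundary
classes forward to tautological boundary classes, because $\Mbar_{g,1}$ has no
divisor of rational tails. Moreover
\[
 \ft_*\bigl(\psi^{k+1}\cdot\psi^i\ft^*\alpha\bigr)=\kappa_{i+k}\,\alpha .
\]
So the image of $V\cap W$ in $\bigoplus_k\sR^{b+k}_{g,0}$ lies in the image of
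$\sR^b_{g,1}$ under the linear map
$\gamma\mapsto(\ft_*(\psi^{k+1}\gamma))_k$. By \eqref{e:T},
\begin{equation}\label{e:sum}
 \sum_{k=1}^h\dim\sR^{b+k}_{g,0}\le T+\dim V/(V\cap W).
\end{equation}

To bound the last term, filter $S^{\oplus h}$ by the number of initial
coordinates that vanish. The $k$-th graded piece of $S^{\oplus h}/W$ is $S/I_k$
for a homogeneous ideal $I_k$. By Cramer's rule, $I_k$ contains the Hankel
minors
\[
 \det(\kappa_{i_l+j})_{1\le j,l\le k},\qquad0\le i_1<\cdots<i_k .
\]
In the lexicographic order with $\kappa_1>\kappa_2>\cdots$, the leading
monomial of such a minor is $\prod_l\kappa_{i_l+l}$; compare \cite{Co}. Indeed,
the smallest index occurs only in the upper left entry, and one continues by
induction.

These leading monomials are all the products of $k$ classes whose indices
differ pairwise by at least $2$. A partition with at least $2h$ different part
sizes contains $h$ such parts. Hence $S/I_k$ is spanned by the monomials with
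fewer than $2h$ different indices. In a given degree, which is at most $4g$,
there are at most $(16g^2+1)^{2h}=e^{o(\sqrt g)}$ of these.

By \eqref{e:T} and \eqref{e:sum}, there is a degree $d'$ with $d-h<d'\le d$ and
\[
 \dim\sR^{d'}_{g,0}\le T/h+e^{o(\sqrt g)}=O\bigl(g^{-\eta/2}p(d)\bigr).
\]
Multiplication by $\kappa_1^{d-d'}$ injects the relations of degree $d'$ into
those of degree $d$. Therefore
\[
 \dim\sR^d_{g,0}\le\dim\sR^{d'}_{g,0}+p(d)-p(d').
\]
As $h=o(\sqrt d)$, the ratio $p(d')/p(d)$ tends to $1$. This completes the
proof of Theorem~\ref{t:1}(a).

\subsection{Counting the relations}\label{s:count}
Let $c>\frac7{6\pi}$ and $d\le d_g(c)$. There are no relations unless $m\ge1$.
In that case the number of $\sigma$ with $|\sigma|<m$ is at most the
coefficient $\rho(m)$ of $\xi^m$ in
\[
 \frac1{1-\xi}\prod_{j\not\equiv2\ (3)}\frac1{1-\xi^j}
 =\prod_{j\ge1}(1-\xi^j)^{-b_j}.
\]

We use the following case of Meinardus's theorem \cite[Theorem~6.2]{An}. Let
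$b_j\ge0$. Suppose that $Z(s)=\sum b_jj^{-s}$ continues meromorphically, with
polynomial growth in vertical strips, and that its only pole is a simple one at
$s=1$, with residue $\varrho>0$. Suppose also that
$\sum b_je^{-j\tau}(1-\cos2\pi jx)$ is at least a positive constant times
$1/\tau$, for small $\tau>0$ and $\tau/2\pi\le|x|\le\frac12$. Then, for some
$K>0$,
\[
 \rho(m)\sim K\,m^{(2Z(0)-3)/4}\exp\bigl(\pi\sqrt{2\varrho m/3}\bigr).
\]

In our case $Z(s)=1+3^{-s}(\zeta(s)+\zeta(s,\frac13))$, so $\varrho=\frac23$
and $Z(0)=\frac23$. The last hypothesis is supplied by the terms with
$j\equiv1\pmod3$ when $x$ is near $\pm\frac13$, and by those with $3\mid j$
otherwise. Thus
\[
 \rho(m)=O\bigl(m^{-5/12}e^{2\pi\sqrt m/3}\bigr).
\]
Since $2m/3=d-D/3$ and $\sqrt{6d}\le2\sqrt g$, concavity of the square root
gives
\[
 \frac{2\pi\sqrt m}3\le\pi\sqrt{\frac{2d}3}-\frac{\pi D}{6\sqrt g}.
\]
Hence
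\[
 \rho(m)/p(d)=O\bigl(d\,m^{-5/12}e^{-\pi D/(6\sqrt g)}\bigr).
\]
If $d<g/2$, then $D>g/2$ and the right side tends to $0$. If $d\ge g/2$, then
$m\ge g/2$ and $D\ge3c\sqrt g\log g$. The right side is then
$O(g^{7/12-\pi c/2})$, which tends to $0$ because $c>\frac7{6\pi}$.

So both $Q^d_g$ and the quotient of $S^d$ by the Faber--Zagier relations have
dimension $(1-o(1))\,p(d)$. This completes the proof of Theorem~\ref{t:1}.

\end{document}
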